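\documentclass[a4paper, 10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\NN}{\mathbb{N}}

\title[A property separating the weak and pointwise topologies]{A topological property separating the weak and pointwise topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krupski proved that the pointwise and the weak topology on $C(K)$ are not homeomorphic when $K$ is an infinite compact metrizable $C$-space.
We give a short elementary proof which needs neither metrizability nor any assumption on dimension.
It rests on one observation: \textit{if a function lies in the closure of each of countably many open subsets of $C_p(X)$, then it lies in the closure
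of a sequence obtained by choosing one point from each of them.} The weak topology of an infinite-dimensional normed space never has this property.
This also answers Krupski's request for a topological property that tells the two topologies apart.
\end{abstract}

\maketitle

Write $C_p(X)$ for the space of continuous real functions on a Tychonoff space $X$ with the topology of pointwise convergence, and $E_w$ for a real
normed space $E$ with its weak topology. When $E$ is the Banach space $C(K)$ over a compact Hausdorff space $K$, we write $C_w(K)$ for $E_w$.
If $K$ is infinite, then $C_p(K)$ and $C_w(K)$ carry different topologies, but this does not exclude a nonlinear homeomorphism between them.
Krupski \cite{Kr} asked: \textit{can such a homeomorphism exist?} He showed that it cannot if $K$ is a metrizable $C$-space, using the theory of
infinite-dimensional compacta and Miljutin's theorem.

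Krupski and Marciszewski \cite{KM1} then treated further classes of compacta, including the scattered ones and the finite-dimensional Valdivia ones.
The question was settled by Kania and K\k{a}kol \cite{KK}, who proved that $C_p(K)$ is not homeomorphic to $E_w$ for any compact $K$ and any
infinite-dimensional Banach space $E$. Krupski and Marciszewski \cite{KM2} adapted that argument to all Tychonoff spaces and normed spaces.
Both proofs attach finite subsets of the underlying space to the functionals on a linearly independent arc in $E^*$. They apply the Baire category
theorem to minimize the size of these sets, and finish with the $\Delta$-system lemma, a lemma on point-finite open expansions and the uniform
boundedness principle.

In this note we prove the same general theorem without these tools, by comparing the two spaces through a topological property
(Definition \ref{def}). An induction on finitely many open sets shows that $C_p(X)$ has the property, and a geometric series shows that $E_w$ does not.
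The only results used are the Hahn--Banach theorem and the completeness of $E^*$.
A property distinguishing $C_p(K)$ from $C_w(K)$, for the Cantor set and for the interval, was asked for in \cite[Problem 1]{Kr}.
As far as we know, none had been found.

Several of the ingredients come from earlier work. Our property is Sakai's countable strong fan tightness \cite{Sa1}, restricted to open sets.
Cutting a function off while keeping its values on a finite set is a standard device, cf.\ \cite{Sa2}, \cite{KM1}.
The idea of exploiting the fact that balls are closed and nowhere dense in $E_w$ underlies Banakh's property (B), see \cite[Section 5]{KM1}.
Lemma \ref{hump} is the classical gliding hump argument, with the constants of \cite{So}; sharper results are in \cite{Ka}.
What we add is Lemma \ref{disjoint} and its use, through Proposition \ref{Cp}, to separate the two topologies.

\bigskip

Throughout, $X$ is a Tychonoff space, compact spaces are Hausdorff, and $\NN=\{1,2,\ldots\}$. The open sets
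$$O(F;\varepsilon)=\{f\in C_p(X): |f(x)|<\varepsilon \text{ for all } x\in F\},$$
with $F\subseteq X$ finite and $\varepsilon>0$, form a base at the zero function $0$ of $C_p(X)$.

\begin{definition}\label{def}
A topological space $Z$ has \textit{property $(*)$} if, whenever $U_1,U_2,\ldots$ are open subsets of $Z$ and $z\in\bigcap_{n\in\NN}\overline{U_n}$,
there are points $z_n\in U_n$ such that $z\in\overline{\{z_n:n\in\NN\}}$.
\end{definition}

We begin with the pointwise topology.

\begin{lemma}\label{disjoint}
Let $\varepsilon>0$ and let $U_1,\ldots,U_k$ be open subsets of $C_p(X)$, each having $0$ in its closure. Then there are $f_i\in U_i$ such that the sets
$$B_i=\{x\in X:|f_i(x)|\geq\varepsilon\},\qquad i=1,\ldots,k,$$
are pairwise disjoint.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ any $f_1\in U_1$ will do. Let $k>1$ and pick $g\in U_k$. As $U_k$ is open, there is a finite set $S\subseteq X$ such
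that every continuous function agreeing with $g$ on $S$ belongs to $U_k$.

The open sets $U_i\cap O(S;\varepsilon)$, $i<k$, still have $0$ in their closures. By the inductive hypothesis, there are
$f_i\in U_i\cap O(S;\varepsilon)$, $i<k$, with $B_1,\ldots,B_{k-1}$ pairwise disjoint. The closed set $B=B_1\cup\dots\cup B_{k-1}$ misses the finite set $S$,
so some continuous $u:X\to[0,1]$ equals $1$ on $S$ and $0$ on $B$. Put $f_k=ug$. This function agrees with $g$ on $S$, so $f_k\in U_k$.
It vanishes on $B$, so $B_k\cap B=\emptyset$.
\end{proof}

\begin{proposition}\label{Cp}
The space $C_p(X)$ has property $(*)$.
\end{proposition}

\begin{proof}
Let $U_n$ and $z$ be as in Definition \ref{def}; after a translation, $z=0$. For each $k=1,2,4,8,\ldots$ apply Lemma \ref{disjoint}, with
$\varepsilon=1/k$, to the $k$ sets $U_k,\ldots,U_{2k-1}$. This selects one function $f_n\in U_n$ for every $n\in\NN$.

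Given a neighborhood $O(F;\delta)$ of $0$, take a power of two $k$ larger than both $|F|$ and $1/\delta$. The set $F$ cannot meet all of the $k$ pairwise
disjoint sets $\{x:|f_n(x)|\geq 1/k\}$, $k\leq n<2k$. Hence some $f_n$ lies in $O(F;1/k)\subseteq O(F;\delta)$.
\end{proof}

For the weak topology we need the following known fact.

\begin{lemma}\label{hump}
If $e_1,e_2,\ldots$ are vectors in a normed space $E$ and $\|e_n\|>3^n$ for all $n$, then $0$ is not in the weak closure of $\{e_n:n\in\NN\}$.
\end{lemma}

\begin{proof}
Choose successively $\varphi_n\in E^*$ with $\|\varphi_n\|=3^{-n}$ and $|\varphi_n(e_n)|=3^{-n}\|e_n\|$, replacing $\varphi_n$ by $-\varphi_n$ if necessary
so that $\varphi_n(e_n)\cdot\sum_{i<n}\varphi_i(e_n)\geq 0$. Then $\varphi=\sum_{i}\varphi_i\in E^*$, and for every $n$
$$|\varphi(e_n)|\geq\Big|\sum_{i\leq n}\varphi_i(e_n)\Big|-\sum_{i>n}3^{-i}\|e_n\|
\geq 3^{-n}\|e_n\|-\tfrac12\, 3^{-n}\|e_n\|>\tfrac12 .$$
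So the weak neighborhood $\{e\in E:|\varphi(e)|<\tfrac12\}$ of $0$ contains no $e_n$.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{main}
If $E$ is an infinite-dimensional normed space, then $E_w$ does not have property $(*)$. Consequently, $E_w$ is not homeomorphic to $C_p(X)$
for any Tychonoff space $X$.
\end{theorem}

\begin{proof}
Closed balls are weakly closed, so the sets $U_n=\{e\in E:\|e\|>3^n\}$ are weakly open. Every weak neighborhood of $0$ contains the common kernel of
finitely many functionals, hence a line, and therefore meets every $U_n$. Thus $0$ is in the weak closure of each $U_n$. By Lemma \ref{hump},
it is not in the weak closure of any sequence of points $e_n\in U_n$. So $E_w$ fails $(*)$, while $C_p(X)$ satisfies it by Proposition \ref{Cp}.
\end{proof}

Since $C(L)$ is infinite-dimensional for every infinite compact space $L$, we obtain:

\begin{corollary}\label{cor}
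If $K$ and $L$ are compact spaces and $L$ is infinite, then $C_p(K)$ and $C_w(L)$ are not homeomorphic.
\end{corollary}

Taking $L=[0,1]^\omega$ gives \cite[Theorem 2]{Kr}, and taking $L=K$ gives \cite[Corollary 1]{Kr}, in both cases without the assumption that $K$ is a
metrizable $C$-space.

The same argument applies to arbitrary continuous maps.

\begin{corollary}\label{bounded}
Let $E$ be a normed space and let $\Phi:C_p(X)\to E_w$ be continuous. Then every $f\in C_p(X)$ has a neighborhood on which $\Phi$ is norm bounded.
\end{corollary}

\begin{proof}
Otherwise some $f$ is in the closure of each of the open sets
$$U_n=\{g\in C_p(X):\|\Phi(g)-\Phi(f)\|>3^n\}.$$
Proposition \ref{Cp} gives $g_n\in U_n$ with $f\in\overline{\{g_n:n\in\NN\}}$. By continuity, $0$ is in the weak closure of
$\{\Phi(g_n)-\Phi(f):n\in\NN\}$, contrary to Lemma \ref{hump}.
\end{proof}

If $E$ is infinite-dimensional, a bounded set has empty interior in $E_w$. Hence the inverse of a continuous bijection $C_p(X)\to E_w$ is discontinuous at
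every point, which is the stronger form of the theorem obtained in \cite[Theorem 1.1]{KM2}.

\section*{Open questions}

Questions 1 and 2 and Problem 2 of \cite{Kr} were answered in \cite{KK}, and Corollary \ref{cor} answers them again. Property $(*)$ solves the remaining
Problem 1: for every infinite compact $K$ it holds in $C_p(K)$ and fails in $C_w(K)$.

Our argument depends on vectors of large norm, so it does not compare the two topologies on the closed unit ball of $C(K)$. For scattered $K$ they
coincide on the ball (cf.\ \cite[Introduction]{KM1}). We do not know what happens for other compacta.

\begin{question}
Let $K$ be a non-scattered compact space, for instance $[0,1]$. Can the closed unit ball of $C(K)$ with the pointwise topology be homeomorphic to the same
ball with the weak topology?
\end{question}

\end{document}
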